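\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Jbr}[1]{\langle #1\rangle}
\newcommand{\Img}{\operatorname{Im}}

\begin{document}
\title[Large time behavior of Hartree equation]
{Large time behavior of Hartree equation with a repulsive interaction growing at the spatial infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large solutions of the Hartree equation with the repulsive interaction $|x|^\gamma$, $1<\gamma<2$.
In every dimension, every nonzero $H^1$ solution of finite variance spreads at the rate $t^{2/(2-\gamma)}$.
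If $d=1$, or if $d\geqslant3$ and the data is radial, the rescaled density converges to an explicit measure independent of the data.
In the second case this measure is carried by a sphere.
We prove modified scattering in $L^2$ in both cases, and also without symmetry when $d\geqslant3$ and $\gamma\geqslant 7/4+1/(2d)$.
No smallness is assumed.
The main tool is a pseudo-conformal inequality relative to a convex solution of the Hamilton--Jacobi equation.
\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the behavior as $t\to\infty$ of solutions to
\begin{equation}\label{eq:nH}\tag{nH}
\left\{
\begin{aligned}
&i\partial_t u+\tfrac12\Delta u=-\lambda(|x|^\gamma*|u|^2)u,\\
&u(0)=u_0,
\end{aligned}
\right.
\end{equation}
where $x\in\R^d$, $1<\gamma<2$, and $\lambda>0$.
The interaction is repulsive, and the force increases with the distance.
The endpoint $d=\gamma=1$ is the Schr\"odinger--Poisson system on the line.

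The Cauchy problem was solved by Masaki \cite[Theorem 1.1]{Ma}.
Let $\Sigma^{1,\gamma/2}$ be the space of $f\in H^1$ with $\Jbr{x}^{\gamma/2}f\in L^2$.
For $u_0\in\Sigma^{1,\gamma/2}$ there is a solution $u\in C(\R;\Sigma^{1,\gamma/2})$, unique among those conserving the momentum.
It conserves the mass, depends continuously on the data, and satisfies
\begin{equation}\label{eq:upper}
\norm{\nabla u(t)}+\norm{\Jbr{x}^{\gamma/2}u(t)}\leqslant C\Jbr{t}^{\frac{\gamma}{2-\gamma}}.
\end{equation}
Here and below, $\norm{\cdot}$ is the $L^2$ norm.
For $\gamma=2$, Masaki found the solution explicitly and read off its large time behavior.
In particular, the nonlinearity accelerates the dispersion.
He suggested in \cite[Remark 1.6]{Ma} that such an acceleration may occur also for $\gamma<2$, where no formula is available.

Large time behavior has mostly been studied for decaying interactions $|x|^{-\nu}$.
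Modified scattering of small solutions was proved by Hayashi and Naumkin \cite{HN} for $\nu=1$, and has recently been pushed to $0<\nu\leqslant1/2$ by Huang and Xie \cite{HX}.
See \cite{YY} for a one dimensional result.
Modified wave operators for $0<\nu\leqslant1$ were constructed by Ginibre and Velo \cite{GV}.
In these works the wave travels along free rays $x=vt$ to leading order.
This fails for \eqref{eq:nH}, however small the data is.
To our knowledge, neither a lower bound matching \eqref{eq:upper} nor an asymptotic formula has been known for $1<\gamma<2$.
We give both in this article.

By the scaling $u\mapsto cu(L^2t,Lx)$, every nonzero solution is reduced to the case
\[
\lambda=1/\gamma,\qquad \norm{u_0}=1,
\]
which we assume throughout. The data belongs to $\Sigma=\{f\in H^1\mid xf\in L^2\}$. We write
\begin{gather*}
\rho=|u|^2,\qquad k(x)=\frac{|x|^\gamma}{\gamma},\qquad \Phi=k*\rho,\qquad
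I(t)=\iint|x-y|^\gamma\rho(t,x)\rho(t,y)\,dxdy,\\
\delta=2-\gamma,\qquad p=\frac2\delta>2,\qquad s=1+t,\qquad R(t)=\Bigl(\frac{t^2}{p(p-1)}\Bigr)^{1/\delta}.
\end{gather*}
Thus $R$ is a multiple of $t^p$, and $\ddot R=R^{\gamma-1}$, $\dot R^2=\frac2\gamma R^\gamma$.

\subsection{Main result 1 - accelerated dispersion}
The first result says that \eqref{eq:upper} is attained by every solution.

\begin{theorem}\label{thm:1}
Let $d\geqslant1$, $\gamma\in(1,2)$, and $u_0\in\Sigma$. There exists $n_\infty>0$ such that
\[
\frac{\norm{xu(t)}^2}{R^2}\to n_\infty,\qquad
\frac{\norm{\nabla u(t)}^2}{\dot R^2}\to n_\infty,\qquad
\frac{I(t)}{R^\gamma}\to2n_\infty,
\]
and $\norm{(\nabla-i\frac ptx)u(t)}=o(\dot R)$ as $t\to\infty$.
In particular, each of the two norms in \eqref{eq:upper} is comparable to $t^{\gamma/(2-\gamma)}$ for large $t$.
\end{theorem}

\subsection{Main result 2 - universal profile}
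Let us introduce the rescaled distributions of position and momentum,
\[
\mu_t=R^d|u(t,Ry)|^2dy,\qquad \widehat\mu_t=\dot R^d|\mathcal Fu(t,\dot Ry)|^2dy,
\]
where $\mathcal F$ is the unitary Fourier transform.
Convergence of measures means weak convergence of probability measures.

\begin{theorem}\label{thm:2}
Let $\gamma\in(1,2)$ and $u_0\in\Sigma$.
\begin{enumerate}
\item For every $d\geqslant1$, the family $\{\mu_t\}_{t\geqslant1}$ is tight.
If $t_n\to\infty$ and $\mu_{t_n}\to\mu$, then $\widehat\mu_{t_n}\to\mu$, $n_\infty=\int|y|^2d\mu$, and
\begin{equation}\label{eq:stat}
(\nabla k*\mu)(y)=y\qquad\text{for all }y\in\operatorname{supp}\mu.
\end{equation}
\item If $d=1$, then $\mu_t$ and $\widehat\mu_t$ converge to
\[
\mu_*=\frac{\sin(\pi(\gamma-1)/2)}{\pi(\gamma-1)}\,(L_*^2-y^2)^{\frac{1-\gamma}2}\mathbf 1_{\{|y|<L_*\}}\,dy,
\]
where $L_*$ is determined by $\mu_*(\R)=1$.
\item If $d\geqslant3$ and $u_0$ is radial, then $\mu_t$ and $\widehat\mu_t$ converge to the uniform probability measure $\mu_*$ on the sphere $|y|=L_*$.
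Here $2L_*^{\delta}$ is the mean of $|\omega-\omega'|^\gamma$ over pairs of unit vectors.
\end{enumerate}
\end{theorem}

\begin{remark}
In (2) and (3) the solution forgets its data, and $n_\infty$ depends only on $d$ and $\gamma$.
Universal profiles are known for the one dimensional Vlasov--Poisson system \cite{BKR} and for the logarithmic Schr\"odinger equation \cite{CG}.
The measures $\mu_*$ are known as the minimizers of $\int|y|^2d\mu-\iint k(y-y')\,d\mu d\mu$; see \cite{Fr,FM}.
Equation \eqref{eq:stat} has many other solutions, atomic ones for instance, and the main point is to exclude them.
\end{remark}

\subsection{Main result 3 - modified scattering}
We next describe the wave function itself.
For a potential $\Psi(t,x)$ which is convex in $x$, let $X(t,\alpha)$ solve
\begin{equation}\label{eq:X}
\ddot X=\nabla\Psi(t,X),\qquad X(0)=\dot X(0)=\alpha.
\end{equation}
By Lemma \ref{lem:phase} below, $X(t,\cdot)$ is a diffeomorphism of $\R^d$. We denote its inverse by $Y(t,\cdot)$ and define the action $S$ and a unitary operator $\mathcal T(t)$ by
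\begin{gather*}
S(t,X(t,\alpha))=\frac{|\alpha|^2}2+\int_0^t\Bigl(\frac12|\dot X|^2+\Psi(t',X)\Bigr)dt',\\
(\mathcal T(t)f)(x)=(\det\nabla Y(t,x))^{1/2}f(Y(t,x)).
\end{gather*}
If $\Psi=0$, then $e^{iS}\mathcal Tf=s^{-d/2}e^{i|x|^2/2s}f(x/s)$ is the usual asymptotic form of a free wave.

Fix a smooth non-decreasing function $\chi$ which vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$.
For a radial solution, set $r_0(t)=L_*R(1+t)/20$.
Let $\Phi^\sharp$ be the radial function which equals $\Phi$ for $|x|\geqslant r_0$ and satisfies $\nabla\Phi^\sharp=\chi(|x|/r_0)\nabla\Phi$.

\begin{theorem}\label{thm:3}
Let $u_0\in\Sigma$ and assume one of the following:
\begin{itemize}
\item[(a)] $d=1$, $1<\gamma<2$, and $\Psi=\Phi$;
\item[(b)] $d\geqslant3$, $\frac74+\frac1{2d}\leqslant\gamma<2$, and $\Psi=\Phi$;
\item[(c)] $d\geqslant3$, $1<\gamma<2$, $u_0$ is radial, and $\Psi=\Phi^\sharp$.
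\end{itemize}
Then there exists $u_+\in L^2$ with $\norm{u_+}=1$ such that
\begin{equation}\label{eq:scat}
\norm{u(t)-e^{iS(t)}\mathcal T(t)u_+}\to0\qquad(t\to\infty).
\end{equation}
In the cases (a) and (b) we also have, for all $t\geqslant0$,
\begin{equation}\label{eq:pc}
\norm{(\nabla-i\nabla S(t))u(t)}\leqslant(1+t)^{-\theta}\norm{(\nabla-ix)u_0},
\end{equation}
with $\theta=1$ in (a) and $\theta=1-\sqrt2/3>1/2$ in (b).
In (b), the norm in \eqref{eq:scat} is $O(t^{1/2-\theta})$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The functions $S$ and $X$ are those of classical mechanics in the field generated by $u$, so they depend on the solution. We do not describe the range of $u_0\mapsto u_+$.
\item Although $\norm{\nabla u}$ grows like $t^{\gamma/(2-\gamma)}$, \eqref{eq:pc} shows that all of this growth is carried by the classical phase.
\item We have not been able to prove \eqref{eq:scat} for $d=2$, or for non-radial data when $d\geqslant3$ and $\gamma<\frac74+\frac1{2d}$.
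The identification of the profile also remains open for $d=2$ and for non-radial data in higher dimensions.
\end{enumerate}
\end{remark}

\subsection{Transformation of \eqref{eq:nH}}
Let $\Psi=\Phi$. The action solves $\partial_tS+\frac12|\nabla S|^2=\Phi$, and the substitution $u=e^{iS}a$ removes the nonlinearity:
\begin{equation}\label{eq:a}
\mathcal La=\frac i2\Delta a,\qquad \mathcal L:=\partial_t+\nabla S\cdot\nabla+\frac12\Delta S.
\end{equation}
Phases of this type are familiar in long range scattering \cite{Ya,DG,GV}.
Since $\gamma>1$, the potential $\Phi$ is convex. Hence $S$ is convex and no caustic forms, whatever the size of the data.
The same sign was used by Huang \cite{Hu} for large solutions of the one dimensional Vlasov--Poisson system with a repulsive harmonic potential.

With $A=\nabla^2S$, equation \eqref{eq:a} gives
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\norm{\nabla a}^2=-\int A\nabla a\cdot\nabla\overline a\,dx-\frac14\int\nabla\Delta S\cdot\nabla|a|^2dx.
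\end{equation}
The first term is a damping.
The second has no counterpart in the Vlasov equation. It has no sign and is of the same order as the first, and its control is the main new step.
For $d=1$, we cancel it against the derivative of a fractional Sobolev norm of $A$, and show that the Burgers nonlinearity decreases that norm.
For $d\geqslant3$, we absorb it by a weighted Hardy inequality, which we propagate along the classical flow.

Theorem \ref{thm:1} is proved in Section 2, the cases (a) and (b) of Theorem \ref{thm:3} in Section 3, Theorem \ref{thm:2} in Section 4, and the case (c) in Section 5.

\section{Proof of Theorem \ref{thm:1}}

The following lemma allows us to compute with Schwartz solutions.

\begin{lemma}\label{lem:reg}
If $u_0\in\mathcal S$, then $u\in C^\infty(\R;\mathcal S)$.
If $u_{0,n}\in\mathcal S$ converges to $u_0$ in $\Sigma$, then $u_n\to u$ in $C([0,T];\Sigma)$ and $\Phi_n\to\Phi$ in $C([0,T];C^2_{\mathrm{loc}})$ for every $T$.
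\end{lemma}

\begin{proof}
We have $|\nabla^2k|\leqslant|x|^{-\delta}$ and $\sup_x\int|x-y|^{-\delta}|f(y)|^2dy\leqslant C\norm{f}_{H^1}^2$. Hence
\begin{equation}\label{eq:Phibd}
\norm{\partial^\beta\Phi}_{L^\infty}\leqslant C\norm{u}_{H^{|\beta|-1}}^2\qquad(|\beta|\geqslant2).
\end{equation}
Also, $|\nabla\Phi|\leqslant C\Jbr x$ locally uniformly in $t$.
Regard \eqref{eq:nH} as a linear equation, and mollify $\Phi$ in $x$ by an even kernel.
The new potential is smooth and its derivatives of order at least two are bounded, so its propagator preserves $\mathcal S$ \cite{Fu}.
It differs from $\Phi$ by a uniformly small function, so the corresponding solutions converge to $u$ in $L^2$.
Commuting the equation with $x^\alpha\partial^\beta$, $|\alpha|+|\beta|\leqslant j$, we obtain a linear Gronwall inequality for these derivatives.
By \eqref{eq:Phibd}, its coefficient involves only the norms of $u$ in $\Sigma^{1,\gamma/2}$ and $H^{j-1}$.
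The first assertion follows by induction on $j$.

For the second, $u_n\to u$ in $C([0,T];\Sigma^{1,\gamma/2})$ by \cite{Ma}, which gives the convergence of $\Phi_n$.
Moreover, $\frac d{dt}\norm{(|x|-L)_+u_n}\leqslant\norm{\nabla u_n}_{L^2(|x|>L)}$.
Thus the tails of $xu_n$ are uniformly small.
\end{proof}

Set $m=\sigma^2=\norm{xu}^2$.
A direct computation and Lemma \ref{lem:reg} show that $E=\frac12\norm{\nabla u}^2-\frac1{2\gamma}I$ is conserved and that
\begin{equation}\label{eq:virial}
\dot m=2\Img\int\overline u\,x\cdot\nabla u\,dx,\qquad \ddot m=2\norm{\nabla u}^2+I.
\end{equation}
Since $I\leqslant(2\sigma)^\gamma$, we have $|\dot\sigma|\leqslant\norm{\nabla u}\leqslant C(1+\sigma^{\gamma/2})$. Therefore
\begin{equation}\label{eq:sigma}
\sigma(t)\leqslant Cs^p,
\end{equation}
with $C$ depending on the data only through $\norm{u_0}_\Sigma$.
With $h=|x|^{-\delta}*\rho$, the formula for $\nabla^2k$ and Jensen's inequality give
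\begin{equation}\label{eq:Hess}
|\nabla\Phi|\leqslant(|x|+\sigma)^{\gamma-1},\qquad(1-\delta)h\leqslant\nabla^2\Phi\leqslant h,\qquad h\geqslant(|x|+\sigma)^{-\delta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
\emph{Step 1.} We claim that $\dot\sigma\to\infty$.
By \eqref{eq:virial}, $2\sigma\ddot\sigma=\ddot m-2\dot\sigma^2\geqslant I$.
If the claim fails, then $\dot\sigma$ is bounded and $\int_0^\infty I\,dt/s<\infty$.
Hence $I(t_n)\to0$ along a sequence, on which $\norm{\nabla u}$ is bounded by the energy conservation.
By Sobolev's inequality there is $r>0$ such that every ball of radius $r$ has mass at most $1/2$ at these times.
Then $I(t_n)\geqslant r^\gamma/2$, a contradiction.

\emph{Step 2.} We use a Lyapunov functional of the kind introduced by Dolbeault and Rein \cite{DR}.
For $t_0\in\R$ and $t>-t_0$, set $R_0=R(t+t_0)$ and $\nu=p/(t+t_0)$.
Then $R_0^{-\delta}=\frac\gamma2\nu^2$ and $\dot\nu=-\frac\delta2\nu^2$. Define
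\[
n=\frac m{R_0^2},\qquad K=\frac{\norm{(\nabla-i\nu x)u}^2}{2R_0^\gamma},\qquad
\mathcal E=K+\frac n2-\frac I{2\gamma R_0^\gamma}.
\]
Expanding the square, we find
\begin{equation}\label{eq:calE}
\mathcal E=R_0^{-\gamma}\Bigl(E-\frac\nu2\dot m+\frac{2+\gamma}4\nu^2m\Bigr)
=\frac E{R_0^\gamma}-\frac1{p\gamma}\frac d{dt}\bigl((t+t_0)n\bigr).
\end{equation}
The first expression and $\ddot m=(2+\gamma)\norm{\nabla u}^2-2\gamma E$ yield
\[
\dot{\mathcal E}=-(2+\gamma)\nu K.
\]
By Step 1, there is $t_1$ at which $\dot\sigma>0$ and $\dot\sigma^2>(2+\gamma)E$.
Choose $t_0$ so that $\nu=\dot m/((2+\gamma)m)$ at $t_1$.
Then $R_0^\gamma\mathcal E=E-\dot\sigma^2/(2+\gamma)<0$ at $t_1$.
By \eqref{eq:sigma}, $\mathcal E$ is bounded from below.
Hence it decreases to a limit $\mathcal E_\infty<0$, and $\int^\infty K\,dt/t<\infty$.
The second expression in \eqref{eq:calE} now gives $n\to n_\infty:=-p\gamma\mathcal E_\infty>0$.

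\emph{Step 3.} By \eqref{eq:Hess}, $|\dot I|\leqslant2\gamma\norm{u\nabla\Phi}\norm{\nabla u}\leqslant CR^\gamma/t$ for large $t$.
Thus $K$ is the sum of a convergent function and a Lipschitz function of $\log t$.
Since $K\geqslant0$ is integrable in $\log t$, it tends to zero.
It follows that $I/R^\gamma\to\gamma n_\infty-2\gamma\mathcal E_\infty=2n_\infty$.
The limit of $\norm{\nabla u}^2/\dot R^2$ is read from the energy.
Replacing $\nu$ by $p/t$ costs $O(\sigma/t^2)=o(\dot R)$.
Finally, $2^{-\gamma}I\leqslant\int|x|^\gamma\rho\,dx\leqslant\sigma^\gamma$ gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:3} in the cases (a) and (b)}

\subsection{The classical phase}
We write $D_t=\partial_t+\nabla S\cdot\nabla$ for the derivative along the trajectories.
We use the comparison principle for the symmetric Riccati equation $\dot A+A^2=H$: if a scalar function $q$ satisfies $\dot q+q^2\leqslant H$ and $q(0)\leqslant A(0)$, then $q\leqslant A$.
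The same holds with all inequalities reversed.

\begin{lemma}\label{lem:phase}
Let $\Psi\in C([0,\infty);C^2_{\mathrm{loc}})$ be convex in $x$, with $\nabla^2\Psi$ bounded on finite time intervals.
Then $X(t,\cdot)$ is a $C^1$ diffeomorphism, $|\nabla Y|\leqslant1/s$, and $\nabla S(t,X)=\dot X$. Moreover,
\[
\partial_tS+\tfrac12|\nabla S|^2=\Psi,\qquad D_tA+A^2=\nabla^2\Psi,\qquad A:=\nabla^2S\geqslant1/s.
\]
\end{lemma}

\begin{proof}
The matrix $Z=\nabla_\alpha X$ solves $\ddot Z=\nabla^2\Psi\,Z$ with $Z(0)=\dot Z(0)=\mathrm{Id}$.
As long as it is invertible, $\dot ZZ^{-1}$ solves the Riccati equation, so it is symmetric and at least $1/s$.
Hence $|Ze|\geqslant s|e|$ for all $t\geqslant0$, and Hadamard's theorem applies.
Differentiating the action in $\alpha$ gives $\nabla S(t,X)=\dot X$.
Thus $A=\dot ZZ^{-1}$, and the Hamilton--Jacobi equation follows.
\end{proof}

Until Subsection 3.4 we assume $u_0\in\mathcal S$ and $\Psi=\Phi$.
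Then $\partial^\beta\Phi=O(\Jbr x^{\gamma-|\beta|})$ locally uniformly in $t$.
Differentiating \eqref{eq:X}, one sees that $S-|x|^2/2s$ obeys the same bounds.
In particular, $a=e^{-iS}u$ is a Schwartz function, $\mathcal T(t)$ preserves $\mathcal S$, and the integrations by parts below are legitimate.

Set $b(t)=\mathcal T(t)^{-1}a(t)$. The assertion \eqref{eq:scat} is that $b(t)$ converges in $L^2$.
For $\varphi\in\mathcal S$, the function $\widetilde a=\mathcal T(t)\varphi$ solves $\mathcal L\widetilde a=0$.
The term $\frac i2\Delta a$ does not contribute to \eqref{eq:energy}, so \emph{$\widetilde a$ also satisfies \eqref{eq:energy}}.
Further, $\frac d{dt}(a,\widetilde a)_{L^2}=-\frac i2(\nabla a,\nabla\widetilde a)_{L^2}$ and $\norm{b(t)}$ is constant. Hence
\begin{equation}\label{eq:cauchy}
\norm{b(t_2)-\varphi}^2\leqslant\norm{b(t_1)-\varphi}^2+\int_{t_1}^{t_2}\!\!\int|\nabla a||\nabla\widetilde a|\,dxdt.
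\end{equation}

\subsection{The case $d=1$}
Let $\Jbr{\cdot,\cdot}_*$ and $\norm\cdot_*$ be the inner product and the norm of $\dot H^{(\gamma-1)/2}(\R)$.
The following inequality is the key to this case.

\begin{lemma}\label{lem:burgers}
Let $v=\partial_xS(t)$, $A=v'$, and $B=v''$. Then
\[
\Jbr{(vv')'',B}_*\geqslant\frac5{2s}\norm B_*^2.
\]
\end{lemma}

\begin{proof}
For $\kappa>0$ let $g=(\kappa^2-\partial_x^2)^{-1}A$.
The resolvent has a positive kernel, so $\kappa^2g\geqslant1/s$.
Since $|\xi|^{\gamma-1}=c\int_0^\infty\xi^2(\xi^2+\kappa^2)^{-1}\kappa^{\gamma-2}d\kappa$, we have
\[
\Jbr{f,B}_*=c\int_0^\infty\Bigl(\int f'g''dx\Bigr)\kappa^{\gamma-2}d\kappa.
\]
Also, $\int B'g''=\int(g''')^2+\kappa^2\int(g'')^2$.
The lemma therefore follows from the identity
\begin{equation}\label{eq:identity}
\int(vv')'''g''=\frac52\int A(g''')^2+2\kappa^2\int A(g'')^2+\frac32\kappa^4\int g(g'')^2.
\end{equation}
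By scaling, it suffices to check this for $\kappa=1$, that is, for $A=g-g''$.
We have $(vv')'''=vA'''+4AA''+3(A')^2$.
Integrating by parts and using $g^{(4)}=g''-A''$, we get
\[
\int vA'''g''=\frac12\int A(g'')^2-\frac12\int A(g''')^2-\int AA''g''.
\]
The remaining terms add up to
\[
3\int(AA')'g''=-3\int A(g'-g''')g'''.
\]
Finally,
\[
\int Ag'g'''=-\int g(g'')^2+\frac12\int(g'')^3=-\frac12\int g(g'')^2-\frac12\int A(g'')^2.
\]
These three equalities give \eqref{eq:identity}.
\end{proof}

We have $\partial_tB+(vv')''=\Phi'''=c_\gamma|D|^{1-\gamma}\partial_x\rho$, where $c_\gamma=2\Gamma(\gamma)\sin(\pi\gamma/2)>0$.
Hence $\Jbr{\Phi''',B}_*=c_\gamma\int B\,\partial_x\rho\,dx$, which is a multiple of the last term of \eqref{eq:energy}.
Define
\[
N(t)=s^2\Bigl(\frac12\norm{\partial_xa}^2+\frac1{8c_\gamma}\norm B_*^2\Bigr).
\]
The two terms $\int B\,\partial_x\rho$ cancel in $\dot N$, and Lemma \ref{lem:burgers} gives
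\begin{equation}\label{eq:N}
\dot N\leqslant-s\int(sA-1)|\partial_xa|^2dx-\frac{3s}{8c_\gamma}\norm B_*^2\leqslant0.
\end{equation}
Since $B(0)=0$, this proves \eqref{eq:pc} with $\theta=1$. It also gives
\begin{equation}\label{eq:B}
s\norm B_*\leqslant C,\qquad\int_0^\infty s\norm B_*^2\,dt\leqslant C.
\end{equation}

\begin{proposition}\label{prop:1d}
For $L\geqslant1$ and $1\leqslant t_1\leqslant t_2$,
\[
\norm{b(t_2)-b(t_1)}\leqslant CL^{-1}+C_L\bigl(N(t_1)-N(t_2)\bigr)^{1/4}.
\]
The constants depend on the data only through $\norm{u_0}_\Sigma$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\chi_L(\alpha)=\chi(|\alpha|/L)$. Since $D_t[\chi_L(Y)]=0$ and $|\partial_xY|\leqslant1/s$,
\[
\frac d{dt}\norm{\chi_Lb}\leqslant\frac C{Ls}\norm{\partial_xa}\leqslant\frac C{Ls^2}.
\]
Hence $\norm{\chi_Lb(t)}\leqslant C/L$ for all $t\geqslant0$.

\emph{Step 2.} Let $|\alpha|\leqslant L$.
By \eqref{eq:sigma}, \eqref{eq:Hess}, and $p(\gamma-1)+2=p$, we have $|X(t,\alpha)|\leqslant C_Ls^p$.
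Then \eqref{eq:Hess} gives $s^2\Phi''(t,X)\geqslant c_L>0$.
The function $\zeta=sA-1\geqslant0$ solves $sD_t\zeta=s^2\Phi''-\zeta-\zeta^2$, so $\zeta\geqslant c_L'>0$ for $t\geqslant1$.
By \eqref{eq:N},
\begin{equation}\label{eq:bulk}
\int_{t_1}^{t_2}s\int_{|Y|\leqslant L}|\partial_xa|^2dxdt\leqslant C_L\bigl(N(t_1)-N(t_2)\bigr).
\end{equation}

\emph{Step 3.} Take $\varphi=(1-\chi_L)b(t_1)$, and set $y(t)=\norm{\partial_x\widetilde a(t)}$. Then $y(t_1)\leqslant C$.
The Sobolev and Gagliardo--Nirenberg inequalities give $\norm B_{L^{2/\delta}}\leqslant C\norm B_*$ and $\norm{\widetilde a}_{L^{2/(\gamma-1)}}\leqslant Cy^{\delta/2}$.
By \eqref{eq:energy} for $\widetilde a$ and Young's inequality,
\[
\frac d{dt}y^2\leqslant-\frac2sy^2+C\norm B_*y^{1+\delta/2}\leqslant-\frac{y^2}s+\frac Cs(s\norm B_*)^{4/\gamma}.
\]
Since $4/\gamma>2$, it follows from \eqref{eq:B} that $\int_{t_1}^\infty y^2dt/s\leqslant C$.
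The function $\widetilde a$ is supported in $|Y|\leqslant L$.
By \eqref{eq:bulk} and the Cauchy--Schwarz inequality, the integral in \eqref{eq:cauchy} is at most $C_L(N(t_1)-N(t_2))^{1/2}$.
Together with Step 1, this proves the proposition.
\end{proof}

\subsection{The case $d\geqslant3$}
Let $G=\delta|x|^{-1-\delta}*\rho$, so that $|\nabla h|\leqslant G$.
For a unit vector $e$, with $\widehat x=x/|x|$ and $c=\widehat x\cdot e$,
\[
\nabla^3k(e,e,\cdot)=-\delta|x|^{-1-\delta}\bigl[(1-(2+\delta)c^2)\widehat x+2ce\bigr].
\]
The squared length of the bracket is $1+(2-\delta)(2c^2-(2+\delta)c^4)\leqslant4/(2+\delta)$.
Thus $|\nabla^3\Phi(e,e,\cdot)|\leqslant\sqrt2\,G$.
Define $q$ and $\tau$ by
\begin{equation}\label{eq:qtau}
D_tq+q^2=(1-\delta)h,\quad q(0)=1;\qquad D_t\tau+3q\tau=G,\quad\tau(0)=0.
\end{equation}

\begin{lemma}\label{lem:third}
We have $q\geqslant1/s$ and, for all unit vectors $e$,
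\begin{equation}\label{eq:third}
q\leqslant A\leqslant\frac q{1-\delta},\qquad|\nabla q|\leqslant(1-\delta)\tau,\qquad|\nabla^3S(e,e,\cdot)|\leqslant\sqrt2\,\tau.
\end{equation}
In particular, $|\nabla\Delta S|\leqslant\sqrt2\,d\tau$.
\end{lemma}

\begin{proof}
The bounds on $q$ and $A$ follow from \eqref{eq:Hess} and the comparison principle.
The bound on $\nabla q$ follows from $D_t\nabla q+(A+2q)\nabla q=(1-\delta)\nabla h$.
Let vectors $e_1,e_2,e_3$ solve $\dot e_j=Ae_j$ along a trajectory.
Differentiating the Hamilton--Jacobi equation three times, we obtain
\begin{equation}\label{eq:jacobi}
\frac d{dt}\nabla^3S(e_1,e_2,e_3)=\nabla^3\Phi(e_1,e_2,e_3).
\end{equation}
Since $|e_j(t')|\leqslant|e_j(t)|\exp(-\int_{t'}^tq)$ for $t'\leqslant t$, integration with $e_1=e_2$ gives the last bound.
\end{proof}

The assumption in (b) is $\delta\leqslant(d-2)/(4d)$. It is used only through the next proposition.

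\begin{proposition}\label{prop:hardy}
Let $d\geqslant3$ and $\delta\leqslant(d-2)/(4d)$.
For every $t\geqslant0$ and every real $\phi\in H^1$,
\[
\int\frac{\tau^2}q\phi^2dx\leqslant\varepsilon^2\int q|\nabla\phi|^2dx,\qquad
\varepsilon:=\frac{2\delta}{(1-\delta)(d-2-\delta)}<\frac2{3d}.
\]
\end{proposition}

\begin{proof}
We may assume $\phi\in C_c^\infty$.
We extend $\phi$ to earlier times as the solution of $\mathcal L\phi=2q\phi$. The support remains compact.
By \eqref{eq:qtau},
\[
D_t\frac{\tau^2}q=-5\tau^2+2G\frac\tau q-(1-\delta)h\frac{\tau^2}{q^2}\leqslant-5\tau^2+\frac{G^2}{(1-\delta)h}.
\]
The Cauchy--Schwarz inequality gives $G^2/h\leqslant\delta^2|x|^{-2-\delta}*\rho$. Recall Hardy's inequality
\[
\int|x-y|^{-2-\delta}\phi^2dx\leqslant\frac4{(d-2-\delta)^2}\int|x-y|^{-\delta}|\nabla\phi|^2dx.
\]
Integrating it against $\rho(y)dy$, we obtain
\begin{equation}\label{eq:h1}
\frac d{dt}\int\frac{\tau^2}q\phi^2\leqslant-\int\tau^2\phi^2+\varepsilon^2(1-\delta)\int h|\nabla\phi|^2.
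\end{equation}
On the other hand, a direct computation and Lemma \ref{lem:third} show that
\begin{align}
\frac d{dt}\int q|\nabla\phi|^2
={}&\int\bigl((1-\delta)h+3q^2\bigr)|\nabla\phi|^2-2\int qA\nabla\phi\cdot\nabla\phi\notag\\
&+\int q\phi\nabla\phi\cdot(4\nabla q-\nabla\Delta S)\notag\\
\geqslant{}&(1-\delta)\int h|\nabla\phi|^2+\frac{1-3\delta}{1-\delta}\int q^2|\nabla\phi|^2\label{eq:h2}\\
&-\bigl(4(1-\delta)+\sqrt2\,d\bigr)\int q\tau|\phi||\nabla\phi|.\notag
\end{align}
Subtract \eqref{eq:h1} from $\varepsilon^2$ times \eqref{eq:h2}.
The terms containing $h$ cancel.
What remains is the integral of a quadratic form in $\varepsilon q|\nabla\phi|$ and $\tau|\phi|$, which is nonnegative if
\begin{equation}\label{eq:cond}
4(1-\delta)\varepsilon+\sqrt2\,d\varepsilon\leqslant2\sqrt{\frac{1-3\delta}{1-\delta}}.
\end{equation}
The left side increases in $\delta$ and the right side decreases. At $\delta=(d-2)/(4d)$,
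\[
d\varepsilon=\frac{8d^2}{(3d+2)(4d-1)}<\frac23,\qquad4(1-\delta)\varepsilon=\frac8{4d-1},\qquad\frac{1-3\delta}{1-\delta}=\frac{d+6}{3d+2}.
\]
So \eqref{eq:cond} follows from $(1+\frac8{4d-1})^2\leqslant\frac{4(d+6)}{3d+2}$.
This is equivalent to $16d^3+152d^2-447d-74\geqslant0$, which holds for $d\geqslant3$.
Hence $\varepsilon^2\int q|\nabla\phi|^2-\int\tau^2\phi^2/q$ is non-decreasing in time.
It is nonnegative at $t=0$ because $\tau(0)=0$.
\end{proof}

Let $f$ be $a$ or $\widetilde a$. Applying the proposition to $\phi=|f|$, we get
\[
\frac14\int|\nabla\Delta S|\,\bigl|\nabla|f|^2\bigr|\leqslant\frac d{\sqrt2}\int\tau|f||\nabla f|\leqslant\frac{\sqrt2}3\int q|\nabla f|^2.
\]
By \eqref{eq:energy} and $A\geqslant q\geqslant1/s$, the function $s^\theta\norm{\nabla f}$ is non-increasing for $\theta=1-\sqrt2/3$.
This proves \eqref{eq:pc}.
If $\varphi=b(t_1)$, then $\widetilde a(t_1)=a(t_1)$, and so \eqref{eq:cauchy} yields
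\begin{equation}\label{eq:rate}
\norm{b(t_2)-b(t_1)}^2\leqslant\frac{(1+t_1)^{1-2\theta}}{2\theta-1}\norm{(\nabla-ix)u_0}^2\qquad(t_2\geqslant t_1).
\end{equation}

\subsection{Completion of the proof}
Let $u_0\in\Sigma$, and approximate it by Schwartz data of unit mass.
By Lemma \ref{lem:reg}, $X_n(t)\to X(t)$ and $S_n(t)\to S(t)$ in $C^1_{\mathrm{loc}}$ for each $t$.
Hence $b_n(t)\to b(t)$ in $L^2$, and \eqref{eq:pc} and \eqref{eq:rate} pass to the limit.
This proves the case (b).

In the case (a), the functions $N_n\geqslant0$ are non-increasing and uniformly bounded.
By Helly's theorem, a subsequence converges pointwise to a bounded non-increasing function $N$.
Proposition \ref{prop:1d} holds for $b$ with this $N$.
Letting $t_1\to\infty$ and then $L\to\infty$, we see that $b(t)$ is Cauchy. \qed

\section{Proof of Theorem \ref{thm:2}}

\subsection{Limit points}
Tightness follows from \eqref{eq:sigma}.
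Set $w=e^{-ip|x|^2/2t}u$ and $v(t,y)=R^{d/2}w(t,Ry)$. Then $\mu_t=|v|^2dy$ and
\[
i\partial_tv+\frac1{2R^2}\Delta v=R^\gamma\Bigl(\frac{|y|^2}2-k*\mu_t\Bigr)v.
\]
Theorem \ref{thm:1} gives $\norm{\nabla v}=o(R\dot R)$, and $R\dot R$ is comparable to both $R^2/t$ and $tR^\gamma$.
For test functions $\phi$ and $\psi$, the local conservation laws give
\begin{align*}
\frac d{dt}\int\phi\,d\mu_t&=R^{-2}\int\nabla\phi\cdot\Img(\overline v\nabla v)\,dy=o(1/t),\\
\frac d{dt}\int\psi\cdot\Img(\overline v\nabla v)\,dy&=R^\gamma\int\psi\cdot(\nabla k*\mu_t-y)\,d\mu_t+O\bigl(R^{-2}(1+\norm{\nabla v}^2)\bigr).
\end{align*}
Suppose $\mu_{t_n}\to\mu$. By the first line,
\begin{equation}\label{eq:slow}
\mu_t\to\mu\qquad\text{uniformly for }t\in[t_n,2t_n].
\end{equation}
Integrate the second line over $[t_n,2t_n]$ and divide by $\int_{t_n}^{2t_n}R^\gamma dt$.
The left side and the error term tend to zero.
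Since the second moments are bounded, we obtain $\int\psi\cdot(\nabla k*\mu-y)\,d\mu=0$.
This is \eqref{eq:stat}, because $\nabla k*\mu$ is continuous.
Multiplying \eqref{eq:stat} by $y$ and using Theorem \ref{thm:1}, we get
\begin{equation}\label{eq:poho}
\int|y|^2d\mu=\frac12\iint|y-y'|^\gamma d\mu d\mu=n_\infty.
\end{equation}
Finally, $\norm{\nabla w}=o(\dot R)$ implies, for each $\eta\in\R^d$,
\[
\int e^{i\eta\cdot y}d\widehat\mu_t=\int u(x+\eta/\dot R)\overline{u(x)}\,dx=\int e^{i\eta\cdot x/R}|w|^2dx+o(1).
\]
Hence $\widehat\mu_{t_n}\to\mu$, and (1) is proved.
It remains to show that every limit point $\mu$ equals $\mu_*$.

\subsection{The case $d=1$}
\emph{Step 1: $\mu$ has no atom.}
Choose $\alpha_1<\dots<\alpha_{J-1}$ dividing $|u_+|^2d\alpha$ into $J$ equal parts.
By Theorem \ref{thm:3} (a), the mass of $\rho(t)$ between $X(t,\alpha_j)$ and $X(t,\alpha_{j+1})$ tends to $1/J$.
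Let $\ell(t)$ be the distance between these two points.
Then $\dot\ell\geqslant\ell/s>0$.
For $x_1<x_2$ we have $\Phi'(x_2)-\Phi'(x_1)\geqslant(x_2-x_1)^{\gamma-1}\int_{x_1}^{x_2}\rho$, and so $\ddot\ell\geqslant\ell^{\gamma-1}/(2J)$ for large $t$.
Integrating, we find $\ell\geqslant c_JR$.
Therefore every point has $\mu$-measure at most $2/J$, and $J$ is arbitrary.

\emph{Step 2: the support is an interval.}
It is compact by \eqref{eq:stat}, and it has no isolated point by Step 1.
The function $k'*\mu$ is a primitive of the lower semicontinuous function $P=(\gamma-1)|y|^{-\delta}*\mu$.
Taking difference quotients in \eqref{eq:stat}, we get $P\leqslant1$ on the support.
Suppose that $(y_1,y_2)$ is a bounded component of the complement.
On this interval $P$ is strictly convex, and its limits at the ends are $P(y_1),P(y_2)\leqslant1$.
Hence $P<1$ there, while \eqref{eq:stat} requires $\int_{y_1}^{y_2}P=y_2-y_1$.
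So the support is an interval $[y_0-L,y_0+L]$, and $P=1$ almost everywhere on it.

\emph{Step 3.}
We use two classical facts on Riesz kernels \cite{La}. The kernel $|y|^{-\delta}$ is strictly positive definite on signed measures of finite energy, and
\[
\int_{-L}^L\frac{(L^2-z^2)^{(\delta-1)/2}}{|y-z|^\delta}\,dz=\frac\pi{\cos(\pi\delta/2)}\qquad(|y|<L).
\]
Let $\mu'$ be given by the formula for $\mu_*$, with $L_*$ replaced by $L$ and the center moved to $y_0$.
Its potential $P'=(\gamma-1)|y|^{-\delta}*\mu'$ equals $1$ inside the interval.
Thus $\mu'(\R)=\int P\,d\mu'=\int P'd\mu=1$, and
\[
\int(P-P')\,d(\mu-\mu')=\int P\,d\mu-1\leqslant0.
\]
Hence $\mu=\mu'$ and $L=L_*$.
Finally, $y_0=\int(k'*\mu)\,d\mu=0$ because $k'$ is odd. This proves (2).

\subsection{The radial case}
Let $d\geqslant3$ and let $u_0$ be radial. By uniqueness, $u(t)$ is radial.
We have to exclude concentration at the origin. Set $M(t,L)=\int_{|x|\leqslant L}\rho(t,x)\,dx$.

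\begin{proposition}\label{prop:origin}
For all $T\geqslant1$ and $L>0$,
\[
\frac1T\int_T^{2T}M(t,L)\,dt\leqslant C\bigl(L^{\delta/4}T^{-1/2}+T^{-1/16}\bigr),
\]
where $C$ depends on the data only through $\norm{\nabla u_0}$.
\end{proposition}

\begin{proof}
We may assume $u_0\in\mathcal S$.

\emph{Step 1: a regularized phase.}
For $\ell\geqslant1$ let
\[
k_\ell=\gamma^{-1}(\ell^2+|x|^2)^{\gamma/2},\qquad\Phi_\ell=k_\ell*\rho,\qquad h_\ell=(\ell^2+|x|^2)^{-\delta/2}*\rho.
\]
Then $(1-\delta)h_\ell\leqslant\nabla^2\Phi_\ell\leqslant h_\ell\leqslant\ell^{-\delta}$ and $|\nabla h_\ell|+|\nabla^3\Phi_\ell|\leqslant Ch_\ell/\ell$.
In this proof, $S=S_\ell$ is the solution of $\partial_tS+\frac12|\nabla S|^2=\Phi_\ell$ with $S(0)=0$.
It is constructed as in Lemma \ref{lem:phase} from trajectories starting at rest.
Define $q$ and $\tau$ by \eqref{eq:qtau}, with $h_\ell$ in place of $h$, $G=Ch_\ell/\ell$, and $q(0)=0$.
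The proof of \eqref{eq:third} applies without change.
A large multiple of $q/\ell$ is a supersolution of the equation for $\tau$. Therefore
\begin{equation}\label{eq:reg}
0\leqslant q\leqslant A\leqslant Cq,\qquad q\leqslant\ell^{-\delta/2},\qquad|\nabla q|+|\nabla^3S|\leqslant Cq/\ell.
\end{equation}
Since $\nabla\Phi_\ell(t,0)=0$ and $|\nabla^2k_\ell|\leqslant|x|^{-\delta}$, we have $|\nabla\Phi_\ell|\leqslant C|x|^{\gamma-1}$.
The trajectories move radially outward, so multiplying Newton's equation by the speed gives
\begin{equation}\label{eq:speed}
|\nabla S|\leqslant C|x|^{\gamma/2}.
\end{equation}

\emph{Step 2: a modulated energy in the spirit of \cite{Br}.}
The kernel $W=k_\ell-k$ is radially decreasing, and $0\leqslant W\leqslant\ell^\gamma$.
The function $a=e^{-iS}u$ solves $\mathcal La=\frac i2\Delta a-i(W*\rho)a$, and
\begin{equation}\label{eq:cont}
\partial_t\rho+\operatorname{div}\bigl(\rho\nabla S+\Img(\overline a\nabla a)\bigr)=0.
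\end{equation}
The derivative of $\frac12\norm{\nabla a}^2+\frac12\int(W*\rho)\rho$ is the right side of \eqref{eq:energy} plus
\[
\frac12\iint\nabla W(x-y)\cdot(\nabla S(x)-\nabla S(y))\rho(x)\rho(y)\,dxdy.
\]
This term is nonpositive because $S$ is convex.
By \eqref{eq:reg}, the right side of \eqref{eq:energy} is at most $-\frac12\int q|\nabla a|^2+C\ell^{-2-\delta/2}$. Hence
\begin{equation}\label{eq:mod}
\norm{\nabla a(t)}^2+\int_0^t\!\!\int q|\nabla a|^2dxdt'\leqslant C\bigl(\ell^\gamma+t\ell^{-2-\delta/2}\bigr).
\end{equation}
We now take $\ell=T^{1/4}$, and denote the average over $[T,2T]$ by $\langle\!\langle\cdot\rangle\!\rangle$.
By \eqref{eq:mod} and Hardy's inequality for $\sqrt q\,|a|$,
\begin{equation}\label{eq:avg}
\Bigl\langle\!\!\Bigl\langle\int q|\nabla a|^2+\int q\rho|x|^{-2}\Bigr\rangle\!\!\Bigr\rangle\leqslant C\ell^{-2-\delta/2}.
\end{equation}

\emph{Step 3: a Morawetz type estimate.}
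Write $\nabla S=\Lambda x$ and $\nabla\Phi_\ell=\Lambda'x$.
The scalars $\Lambda$ and $\Lambda'$ are the tangential eigenvalues of $A$ and $\nabla^2\Phi_\ell$.
So $0\leqslant\Lambda\leqslant Cq$, $\Lambda'\geqslant(1-\delta)h_\ell$, and $D_t\Lambda+\Lambda^2=\Lambda'$.
Moreover, $|\nabla\Lambda|\leqslant C\min(|\nabla^3S|,q/|x|)$.
By \eqref{eq:reg} and \eqref{eq:speed}, the function $\omega=\Jbr x\Lambda$ satisfies
\[
D_t\omega=\Jbr x\Lambda'-\Lambda^2/\Jbr x,\qquad|\nabla\omega|\leqslant Cq,\qquad0\leqslant\omega\leqslant C_1\Jbr x^{\gamma/2}.
\]
For $L\geqslant\ell$, take a smooth function $F$ on $[0,\infty)$ with $0\leqslant F\leqslant CL^{\gamma/2}$, $0\leqslant F'\leqslant1$, and $F'=1$ on $[0,C_1\Jbr L^{\gamma/2}]$.
By \eqref{eq:cont} and $q\leqslant1$,
\[
(1-\delta)\int_{|x|\leqslant L}\Jbr xh_\ell\rho\leqslant\frac d{dt}\int F(\omega)\rho+C\int\frac{q\rho}{\Jbr x}+C\int q|a||\nabla a|.
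\]
We average in time and use \eqref{eq:avg}, $\int q\rho\leqslant\ell^{-\delta/2}$, and the Cauchy--Schwarz inequality. The result is
\begin{equation}\label{eq:mor}
\Bigl\langle\!\!\Bigl\langle\int_{|x|\leqslant L}\Jbr xh_\ell\rho\Bigr\rangle\!\!\Bigr\rangle\leqslant C\bigl(L^{\gamma/2}T^{-1}+\ell^{-1-\delta/2}\bigr).
\end{equation}
For $|x|\leqslant L$ we have $h_\ell\geqslant cL^{-\delta}M(t,L)$.
With $L=\ell$, \eqref{eq:mor} gives $\langle\!\langle M(\cdot,\ell)\rangle\!\rangle^2\leqslant C\ell^{-\gamma/2}$.
With $L=2^j\ell$, $j\geqslant1$, it gives
\[
\langle\!\langle M(\cdot,L)-M(\cdot,L/2)\rangle\!\rangle^2\leqslant C\bigl(L^{\delta/2}T^{-1}+L^{1-\gamma}\ell^{-1}\bigr).
\]
Taking square roots and summing over $j$, we obtain the proposition.
\end{proof}

Let $\mu$ be a limit point.
Proposition \ref{prop:origin} with $L=\eta R(2t_n)$ and \eqref{eq:slow} show that $\mu(|y|<\eta)\leqslant C\eta^{\delta/4}$.
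Thus $\mu(\{0\})=0$.
Write $\nabla k*\mu=\Lambda_\mu(|y|)y$.
By the divergence theorem, $\Lambda_\mu(r)$ is the mean of $\frac{d-\delta}d|y|^{-\delta}*\mu$ over the ball $|y|<r$.
This function is strictly superharmonic because $0<\delta<d-2$.
Hence $\Lambda_\mu$ is strictly decreasing, and $\Lambda_\mu(r)=1$ has at most one root.
By \eqref{eq:stat}, $\mu$ is the uniform measure on a sphere.
Its radius is $L_*$ by \eqref{eq:poho}. This proves (3). \qed

\section{Proof of Theorem \ref{thm:3} in the case (c)}

Let $S_1$ be the regularized phase of Subsection 4.3 with $\ell=1$, and let $a_1=e^{-iS_1}u$.
By \eqref{eq:speed}, \eqref{eq:mod}, and approximation,
\begin{equation}\label{eq:a1}
|\nabla S_1|\leqslant C|x|^{\gamma/2},\qquad\norm{\nabla a_1(t)}\leqslant Cs^{1/2}.
\end{equation}
We first show that the interior of the sphere is emptied at a polynomial rate.

\begin{lemma}\label{lem:inner}
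There exists $\kappa>0$ such that $M(t,L_*R(t)/6)\leqslant Ct^{-\kappa}$ for $t\geqslant1$.
\end{lemma}

\begin{proof}
We have $\Delta k_1\geqslant(d-\delta)\Jbr x^{-\delta}$.
By Theorem \ref{thm:2} (3) and the divergence theorem,
\[
R^\delta r^{-1}\partial_r\Phi_1(t,r)\geqslant\Lambda_{\mu_*}(L_*/2)-o(1)\qquad\text{uniformly for }r\leqslant L_*R/2.
\]
Here $\Lambda_{\mu_*}(L_*/2)>\Lambda_{\mu_*}(L_*)=1$, and $\partial_r\Phi_1$ is non-decreasing in $r$.
Hence there is $p'>p$ such that, for large $t$,
\begin{equation}\label{eq:force}
\partial_r\Phi_1(t,r)\geqslant p'(p'-1)t^{-2}\min(r,L_*R/2).
\end{equation}
Let $\epsilon>0$ be small, $T$ large, and $L=T^{p-\epsilon}$.
By Proposition \ref{prop:origin}, there is $t_1\in[T,2T]$ with $M(t_1,L)\leqslant CT^{-\epsilon\delta/4}$.
Let $r(t)$ be the radius of a trajectory of $\nabla S_1$ with $r(t_1)=L/2$. Recall that $\dot r\geqslant0$.

For $\beta>2$, the solution of $\ddot z=\beta(\beta-1)t^{-2}z$ with $z(t')=1$ and $\dot z(t')=0$ lies between $\frac13(t/t')^\beta$ and $(t/t')^\beta$ for $t\geqslant t'$.
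By \eqref{eq:force} and comparison with $\beta=p'$, the function $r$ reaches $L_*R/2$ at a time $t_2\leqslant CT^{1+\epsilon/(p'-p)}$.
Comparison with $\beta=p$ then gives $r(t)\geqslant L_*R(t)/6$ for all $t\geqslant t_2$.

Let $\zeta$ be constant along the trajectories, with $\zeta(t_1,x)=1-\chi(|x|/L)$.
Since $S_1$ is convex, $|\nabla\zeta|\leqslant C/L$ for $t\geqslant t_1$.
By \eqref{eq:cont} and \eqref{eq:a1}, for $t\geqslant t_2$,
\[
M(t,L_*R(t)/6)\leqslant\int\zeta\rho\,dx\leqslant CT^{-\epsilon\delta/4}+Ct^{3/2}T^{\epsilon-p}.
\]
Given a large $t$, choose $T$ by $t=T^{1+2\epsilon/(p'-p)}$.
Since $p>2$, the last term is $O(T^{-1/4})$ if $\epsilon$ is small.
\end{proof}

Now let $\Psi=\Phi^\sharp$, and let $S$ and $\mathcal T$ be the corresponding phase and unitary operator.
The potential $\Phi^\sharp$ is convex, since its radial derivative is nonnegative and non-decreasing.
For $0<\beta<d-1$, the mean of $|x-y|^{-\beta}$ over any sphere $|y|=r$ is at most $C|x|^{-\beta}$.
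Taking $\beta=\delta$ and $\beta=1+\delta$, we find $|\nabla^j\Phi|\leqslant C|x|^{\gamma-j}$ for $j=1,2,3$. Therefore
\[
|\nabla^3\Phi^\sharp|\leqslant Cr_0^{\gamma-3}\leqslant Cs^{-2-p}.
\]
Let $U(t)$ be the propagator, from time $0$, of $i\partial_t\psi+\frac12\Delta\psi+\Phi^\sharp\psi=0$.

\begin{lemma}\label{lem:linear}
The operators $\mathcal T(t)^{-1}e^{-iS(t)}U(t)$ converge strongly in $L^2$ as $t\to\infty$.
\end{lemma}

\begin{proof}
They are unitary, so it suffices to apply them to $\psi_0\in\mathcal S$.
We may also assume that $\Phi^\sharp$ is smooth in $x$. Indeed, mollification preserves the convexity and the bound on $\nabla^3\Phi^\sharp$, and the final estimate passes to the limit as in Subsection 3.4.
By \eqref{eq:jacobi} for $\Phi^\sharp$, $A\geqslant1/s$, and $p>2$,
\[
|\nabla^3S|\leqslant Cs^{-3}\int_0^t(1+t')^{1-p}dt'\leqslant Cs^{-3}.
\]
The function $a=e^{-iS}U(t)\psi_0$ solves \eqref{eq:a}.
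For $f=a$ or $f=\widetilde a$, \eqref{eq:energy} gives $\frac d{dt}(s\norm{\nabla f})\leqslant Cs^{-2}\norm f$.
Set $b=\mathcal T^{-1}a$ and $\varphi=b(t_1)$.
Then both $\norm{\nabla a}$ and $\norm{\nabla\widetilde a}$ are at most $C\norm{\psi_0}_\Sigma/s$ for $t\geqslant t_1$.
By \eqref{eq:cauchy}, $\norm{b(t_2)-b(t_1)}^2\leqslant C\norm{\psi_0}_\Sigma^2/(1+t_1)$.
\end{proof}

Set $\chi_1=\chi(|x|/(2r_0))$. Since $\Phi^\sharp=\Phi$ on the support of $\chi_1$,
\[
\bigl(i\partial_t+\tfrac12\Delta+\Phi^\sharp\bigr)(\chi_1u)=\bigl(i\partial_t\chi_1+\tfrac12\Delta\chi_1\bigr)u+\nabla\chi_1\cdot\nabla u.
\]
For large $t$, the right side is supported in $|x|\leqslant2r_0\leqslant L_*R/6$.
We have $|\nabla u|\leqslant|\nabla S_1||u|+|\nabla a_1|$.
By \eqref{eq:a1} and Lemma \ref{lem:inner}, the $L^2$ norm of the right side is at most
\[
C\bigl(t^{-1}+R^{\gamma/2-1}\bigr)t^{-\kappa/2}+CR^{-1}t^{1/2}\leqslant Ct^{-1-\kappa/2}+Ct^{1/2-p},
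\]
which is integrable.
Hence $U(t)^{-1}\chi_1u(t)$ converges in $L^2$, while $(1-\chi_1)u\to0$ by Lemma \ref{lem:inner}.
Lemma \ref{lem:linear} now shows that $\mathcal T(t)^{-1}e^{-iS(t)}u(t)$ converges in $L^2$.
This is \eqref{eq:scat}, and the proof of Theorem \ref{thm:3} is complete. \qed

\end{document}
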